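\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CF}{\mathcal F}
\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}
\newcommand{\textd}{\mathrm d}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Optimal drums via the maximum principle]{Optimal drums under non-isotropic perimeter constraints: a short proof via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biskup and Procaccia proved that, for every norm on the plane, the principal Dirichlet eigenvalue plus the perimeter in that norm has exactly one minimizer among Jordan domains up to translation, and that this minimizer is convex. Their proof rests on Colesanti's solution of the equality case in the Brunn--Minkowski inequality for the eigenvalue. We give a short proof from textbook facts, which assumes neither that inequality nor the log-concavity of eigenfunctions. Uniqueness and convexity follow together from one differential inequality for the geometric mean of two shifted eigenfunctions.
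\end{abstract}

\maketitle

\section{Main results}
\noindent
This note gives a simple proof of the main theorem of Biskup and Procaccia~\cite{BP} on the drums of lowest base frequency whose rim is measured in an arbitrary norm. We start with the statements. The comparison with existing proofs is postponed to Section~\ref{sec2}.

\subsection{The setting and main theorem}
Let $\CU$ be the collection of Jordan domains in $\BR^2$ that contain the origin, and fix a norm $\rho$ on $\BR^2$. If $U$ is a Jordan domain bounded by the simple closed curve $\gamma\colon[0,1]\to\BR^2$, its principal eigenvalue and $\rho$-perimeter are
\begin{align}
\lambda(U)&:=\inf\bigl\{\Vert\nabla\phi\Vert_2^2\colon \phi\in C_c^\infty(U),\ \Vert\phi\Vert_2=1\bigr\},\\
\label{E:per}
\CP(U)&:=\sup\Bigl\{\sum_{i=1}^n\rho\bigl(\gamma(t_i)-\gamma(t_{i-1})\bigr)\colon n\ge1,\ 0=t_0<\dots<t_n=1\Bigr\}.
\end{align}
Both are translation invariant. The functional to be minimized is
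\begin{equation}
\CF(U):=\lambda(U)+\CP(U).
\end{equation}
The result we reprove is \cite[Theorem~1.1]{BP}:

\begin{theorem}[Existence and uniqueness of minimizers]
\label{thm-main}
For every norm $\rho$ there is a convex $U_0\in\CU$ such that
\begin{equation}
\label{E:min}
\bigl\{U\in\CU\colon \CF(U)=\inf\nolimits_{\CU}\CF\bigr\}=\{x+U_0\colon -x\in U_0\}.
\end{equation}
Moreover, $RU_0=U_0$ for every orthogonal map $R$ of $\BR^2$ with $\rho\circ R=\rho$.
\end{theorem}

\subsection{Rigidity of Minkowski averages}
Write $\frac12(U+V)$ for the set of midpoints $\frac12(x+y)$ with $x\in U$ and $y\in V$. The difficulty of Theorem~\ref{thm-main} lies in the following statement, which we also prove in full. None of the three sets in it is assumed to be convex or smooth.

\begin{theorem}[Rigidity]
\label{thm-rigid}
Let $U,V,W$ be Jordan domains such that
\begin{equation}
\label{E:hyp}
\tfrac12(U+V)\subseteq W\qquad\text{and}\qquad\lambda(W)\ge\tfrac12\bigl(\lambda(U)+\lambda(V)\bigr).
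\end{equation}
Then $W$ is convex, and $U$ and $V$ are translates of $W$.
\end{theorem}

\section{Earlier work, key ideas, remarks and outline}
\label{sec2}
\noindent
We now explain what the known proof requires, what replaces it here, and where the ingredients come from.

\subsection{Earlier work}
The plan of passing to convex hulls, extracting a convergent subsequence and then averaging two minimizers is due to Biskup and Procaccia~\cite{BP}, and we keep it. They carry it out with the Faber--Krahn and isoperimetric inequalities, a parametrization of the boundary of the convex hull, a polygonal approximation of Minkowski sums, and a capacity argument that excludes non-convex minimizers. The decisive step is the strict convexity of $\lambda$ under Minkowski averaging, which they take from Colesanti~\cite{Col}.

The non-strict inequality goes back to Brascamp and Lieb~\cite{BL}, and Borell~\cite{Bor} gave a stochastic proof of it. Colesanti settled the case of equality for convex sets. His argument needs the log-concavity of the eigenfunctions, sharpened to non-degeneracy of the Hessians of their logarithms by the constant rank theorem~\cite{KL}. It then proceeds through Legendre transforms and the convexity of $A\mapsto\operatorname{tr}A^{-1}$.

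Later proofs of the inequality avoid log-concavity. Crasta and Fragal\`a~\cite{CF} use viscosity solutions, and Bryan, Clutterbuck and Rankin~\cite{BCR} have recently given a simple proof based on semiconvexity. Both papers state that their method does not yield the case of equality, which is what Theorem~\ref{thm-main} needs. In the Gaussian setting, Colesanti, Francini, Livshyts and Salani~\cite{CFLS} treat equality for certain convex sets, again by the constant rank method.

\subsection{Main ideas and their origins}
Let $u,v,w$ be the principal eigenfunctions of $U,V,W$, extended by zero, and set
\begin{equation}
\label{E:g}
g(z,h):=\sqrt{u(z+h)\,v(z-h)},\qquad z,h\in\BR^2.
\end{equation}
The proofs in \cite{Col,CF,CFLS,BCR} study the function $\sup_h g(z,h)$. Taking the supremum creates a regularity problem, and it hides the variable $h$, which is the translation one is trying to find. We keep $h$ instead. A multiple of $w(z)$ touches $g$ from above at some point $(z_0,h_0)$, and the strong maximum principle in $z$, \emph{with $h_0$ frozen}, spreads the contact over all of $W\times\{h_0\}$. Thus $W+h_0\subseteq U$ and $W-h_0\subseteq V$, which readily gives Theorem~\ref{thm-rigid}.

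We have not found this argument in the literature, but its ingredients are known. The computation in Lemma~\ref{lem-ineq} appears, at the maximizing $h$, in \cite{CFLS,BCR}, and two-point maximum principles of this type go back to Korevaar~\cite{Kor}. The barrier in Lemma~\ref{lem-contact} is a standard device for principal eigenvalues; cf.~\cite{BNV}. The gradient bound in Lemma~\ref{lem-spread} is Glaeser's inequality~\cite{Gla}, and the propagation of zeros for a degenerate operator is in the spirit of Bony~\cite{Bony}.

The perimeter is handled by a single classical tool, the Cauchy--Crofton formula. It is available for every planar norm because centrally symmetric planar convex bodies are zonoids~\cite[Section~3.5]{Sch}. We include the short proof.

\subsection{Further remarks}
Two comments on the scope of the theorems are in order. Neither is used in the proofs.

\begin{remark}
The statement in \cite{BP} refers to the symmetries of the plane that preserve $\rho$. As in the proof given there, these are rotations and reflections. General linear maps cannot be allowed. For $\rho(x)=|x_1|+8|x_2|$, passing to the bounding box does not increase $\CF$, so $U_0$ is the $p\times q$ rectangle that minimizes $\pi^2p^{-2}+\pi^2q^{-2}+2p+16q$. This rectangle has $p=2q$, and so it is not invariant under the $\rho$-preserving map $(x_1,x_2)\mapsto(8x_2,x_1/8)$.
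\end{remark}

\begin{remark}
The conclusion of Theorem~\ref{thm-rigid} forces equality of the three eigenvalues. The theorem therefore contains the midpoint Brascamp--Lieb inequality along with its case of equality. Its proof applies unchanged to bounded connected open subsets of $\BR^d$ that are regular for the Dirichlet problem. Only our treatment of the perimeter is tied to the plane.
\end{remark}

\subsection{Outline and standard facts}
Section~\ref{sec3} produces a convex minimizer. Section~\ref{sec4} proves Theorem~\ref{thm-rigid} and then Theorem~\ref{thm-main}. The other results of \cite{BP}, such as those on stability, facets and corners, are not revisited. We use three textbook facts.

\begin{enumerate}
\item[(A)] \emph{For every Jordan domain $U$ there are continuous functions $u,\tau$ on $\BR^2$ that vanish outside $U$, are smooth and positive in $U$, and satisfy $-\Delta u=\lambda(U)u$ and $-\Delta\tau=1$ in $U$.}

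Indeed, the classical Dirichlet problem is solvable in $U$ \cite[Sections~4.1--4.2]{Ran}, and $\tau+|x|^2/4$ is its solution with data $|x|^2/4$. The principal eigenfunction $u\in H_0^1(U)$ is smooth, bounded and positive \cite[Corollary~8.11, Theorems~8.15 and~8.38]{GT}. It tends to zero at $\partial U$ because $u\le\lambda(U)\Vert u\Vert_\infty\tau$ by comparison.

\item[(B)] (Strong maximum principle \cite[Theorem~3.5]{GT}) \emph{Let $\phi\ge0$ be a $C^2$ function on an open disc with $\Delta\phi\le C\phi$ for a constant $C\ge0$. If $\phi$ has a zero, then $\phi\equiv0$.}

\item[(C)] (Blaschke selection \cite[Section~1.8]{Sch}) \emph{A uniformly bounded sequence of non-empty compact convex sets has a subsequence that converges to such a set in the Hausdorff distance.}
\end{enumerate}

\section{Existence of minimizers}
\label{sec3}
\noindent
Every non-empty bounded open convex set in the plane is a Jordan domain. In particular, $\CU$ is closed under taking convex hulls. We first show that this operation does not increase $\CF$, and then minimize over convex sets.

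\subsection{Reduction to convex sets}
Let $n_\theta:=(-\sin\theta,\cos\theta)$, and denote the width of a bounded set $A$ in the direction $n_\theta$ by
\begin{equation}
b_\theta(A):=\sup_{x,y\in A}(x-y)\cdot n_\theta.
\end{equation}
Widths are unchanged by taking the convex hull or the closure, and they are linear under Minkowski averaging. They are also continuous in the Hausdorff distance, uniformly in $\theta$. All we need about the perimeter thus follows from:

\begin{proposition}
\label{prop-cauchy}
There is a finite measure $\mu$ on $[0,\pi)$ such that every Jordan domain $U$ obeys
\begin{equation}
\label{E:cauchy}
\CP(U)\ge2\int b_\theta(U)\,\mu(\textd\theta),
\end{equation}
with equality when $U$ is convex.
\end{proposition}

The measure is supplied by the next lemma.

\begin{lemma}
\label{lem-norm}
There is a finite measure $\mu$ on $[0,\pi)$ such that $\rho(x)=\int|x\cdot n_\theta|\,\mu(\textd\theta)$ for all $x\in\BR^2$.
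\end{lemma}

\begin{proof}
View $r(\theta):=\rho(\cos\theta,\sin\theta)$ as a function on $\BR/\pi\BZ$. If $r$ is smooth, then $r''+r$ is the second derivative of $\rho$ at $(\cos\theta,\sin\theta)$ in the direction $n_\theta$, and so it is non-negative. Mollifying $r$ amounts to averaging rotated copies of $\rho$, which again gives a norm. Hence, for any $\rho$, the distribution $\mu:=\frac12(r''+r)$ is non-negative, and thus a finite measure. The function $k(\theta):=|\sin\theta|$ solves $k''+k=2\delta_0$ on $\BR/\pi\BZ$, so
\[
k*\mu=\tfrac12(k''+k)*r=r.
\]
This is the claim for $|x|=1$, and homogeneity gives the rest.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cauchy}]
Since $\gamma$ is continuous, the sums in \eqref{E:per} increase to $\CP(U)$ along the dyadic partitions. The same holds for the sums defining the total variation of $\gamma\cdot n_\theta$. Lemma~\ref{lem-norm} and monotone convergence give
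\[
\CP(U)=\int\Var(\gamma\cdot n_\theta)\,\mu(\textd\theta).
\]
The range of $\gamma\cdot n_\theta$ is an interval of length $b_\theta(U)$. A point of minimum and a point of maximum split $\partial U$ into two arcs, each of which contributes at least $b_\theta(U)$ to the variation. This proves \eqref{E:cauchy}.

If $U$ is convex and $s$ is interior to the range, the line $\{x\colon x\cdot n_\theta=s\}$ meets $\partial U$ in exactly two points, one on each arc. Then $\gamma\cdot n_\theta$ is monotone along both arcs, and equality holds.
\end{proof}

\subsection{Minimizer among convex sets}
A compactness argument now yields:

\begin{proposition}
\label{prop-exist}
The infimum of $\CF$ over $\CU$ is attained by a convex set.
\end{proposition}

\begin{proof}
Take a minimizing sequence $U_n\in\CU$ with $\CF(U_n)\le C<\infty$. Passing to convex hulls increases neither $\lambda$ nor, by Proposition~\ref{prop-cauchy}, $\CP$, so we may take the $U_n$ convex. They contain the origin and have bounded perimeters, so they are uniformly bounded. By (C) we may assume that their closures converge to a compact convex set $K$.

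The one-dimensional Poincar\'e inequality on lines parallel to $n_\theta$ gives $C\ge\lambda(U_n)\ge\pi^2/b_\theta(U_n)^2$. All widths of $K$ are therefore positive, and its interior $U_0$ is non-empty. Shift all the sets by the same vector so that $0\in U_0$. For each $t>1$ the open set $tU_0$ contains $K$, and hence $U_n$ for large $n$. It follows that
\[
t^{-2}\lambda(U_0)=\lambda(tU_0)\le\liminf_{n\to\infty}\lambda(U_n).
\]
Proposition~\ref{prop-cauchy} also gives $\CP(U_n)\to\CP(U_0)$. Letting $t\downarrow1$, we get $\CF(U_0)\le\inf_{\CU}\CF$.
\end{proof}

\section{Uniqueness of minimizers}
\label{sec4}
\noindent
We begin with Theorem~\ref{thm-rigid}. Fix $U,V,W$ satisfying \eqref{E:hyp} and put $\Lambda:=\frac12(\lambda(U)+\lambda(V))$. Let $u,v,w$ be their eigenfunctions from (A), and define $g$ by \eqref{E:g}. Then $g$ is continuous with compact support, and it is smooth on the open set $\{g>0\}$. On that set $z+h\in U$ and $z-h\in V$, so $z\in W$. For a constant $c>0$ to be chosen below, let
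\begin{equation}
f(z,h):=c\,w(z)-g(z,h).
\end{equation}

\subsection{A differential inequality}
The eigenvalue equations enter only through the following computation.

\begin{lemma}
\label{lem-ineq}
On $\{g>0\}$ we have
\begin{equation}
\label{E:key}
\Delta_zf+\Lambda f\le\frac{|\nabla_hf|^2}{g}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi:=(\nabla\log u)(z+h)$ and $\eta:=(\nabla\log v)(z-h)$. Then $\nabla_z\log g=\frac12(\xi+\eta)$ and $\nabla_h\log g=\frac12(\xi-\eta)$. From $\Delta\log u=-\lambda(U)-|\nabla\log u|^2$ and its analogue for $v$,
\[
\frac{\Delta_zg}{g}=\Delta_z\log g+|\nabla_z\log g|^2
=-\Lambda-\frac{|\xi|^2+|\eta|^2}2+\frac{|\xi+\eta|^2}4
=-\Lambda-\frac{|\nabla_hg|^2}{g^2}.
\]
Now use $\nabla_hf=-\nabla_hg$ and $\Delta w+\Lambda w=(\Lambda-\lambda(W))w\le0$.
\end{proof}

\subsection{Contact points: existence and propagation}
We apply \eqref{E:key} twice. The first application selects $c$.

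\begin{lemma}
\label{lem-contact}
There is $c>0$ such that $f\ge0$ everywhere and $f(z_0,h_0)=0$ for some $z_0\in W$ and $h_0\in\BR^2$.
\end{lemma}

\begin{proof}
Let $\tau$ be the function from (A) for $W$. Pick $\delta>0$ so small that $2\Lambda\delta<1$ and that the compact set $S:=\{\tau\ge\delta\}\subset W$ meets $\frac12(U+V)$. Then $g(z,h)/w(z)$ attains a positive maximum on $S\times\BR^2$, which we take for $c$. On $S\times\BR^2$ the function $f$ is thus non-negative and has a zero.

Suppose that $f$ is negative somewhere. Since $f\ge0$ off the compact support of $g$, the function $-f(z,h)/(\tau(z)+\delta)$ attains a maximum $\epsilon>0$. At a maximizing point we have $f<0$, and so $g>0$ and $\tau<\delta$. The non-negative function $f+\epsilon(\tau+\delta)$ vanishes at this point. Hence $\nabla_hf=0$ there and, by \eqref{E:key},
\[
0\le\Delta_z(f+\epsilon\tau)\le-\Lambda f-\epsilon=\epsilon\bigl(\Lambda(\tau+\delta)-1\bigr)<0,
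\]
a contradiction.
\end{proof}

Fix these $c$, $z_0$ and $h_0$. The second application shows that the same $h_0$ works for all $z$.

\begin{lemma}
\label{lem-spread}
We have $f(z,h_0)=0$ for every $z\in W$.
\end{lemma}

\begin{proof}
The set $Z:=\{z\in W\colon f(z,h_0)=0\}$ is non-empty and closed in the connected set $W$, so it suffices to show that it is open. Let $z_1\in Z$. Then $g(z_1,h_0)=cw(z_1)>0$. Choose discs $B$ and $B'$, centered at $z_1$ and $h_0$, and a constant $M>0$ such that, on $B\times B'$, we have $g\ge1/M$ and the Hessian of $f$ in $h$ has norm at most $M$.

The vector $p=p(z):=\nabla_hf(z,h_0)$ vanishes at $z=z_1$, because $(z_1,h_0)$ is a minimum point of $f$. After shrinking $B$ we thus have $h_0-p/M\in B'$ for all $z\in B$, and Taylor's formula gives
\[
0\le f(z,h_0-p/M)\le f(z,h_0)-\frac{|p|^2}{2M}.
\]
Combining this with \eqref{E:key} and $\Lambda f\ge0$, we obtain
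\[
\Delta_zf(z,h_0)\le M|p|^2\le2M^2f(z,h_0),\qquad z\in B.
\]
By (B), $f(\cdot,h_0)$ vanishes on all of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rigid}]
By Lemma~\ref{lem-spread}, $g(z,h_0)=cw(z)>0$ for all $z\in W$. The sets $U':=U-h_0$ and $V':=V+h_0$ therefore satisfy
\[
\tfrac12(U'+V')\subseteq W\subseteq U'\cap V'.
\]
In particular, $W$ is closed under taking midpoints and, being open, it is convex. For $x\in U'$ the map $z\mapsto\frac12(x+z)$ sends $W$ into itself, and its iterates converge to $x$. So the open set $U'$ lies in $\overline W$, whose interior is $W$ by convexity. Hence $U'=W$, and likewise $V'=W$.
\end{proof}

\subsection{Ruling out other minimizers}
Convex and non-convex competitors can now be treated at once.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $U_0$ be the convex minimizer from Proposition~\ref{prop-exist}, translated so that its barycenter is the origin. By convexity it still belongs to $\CU$. Let $U\in\CU$ be any minimizer, and let $W\in\CU$ be the convex hull of $\frac12(U+U_0)$. Proposition~\ref{prop-cauchy} gives
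\[
\CP(W)=\int\bigl(b_\theta(U)+b_\theta(U_0)\bigr)\,\mu(\textd\theta)\le\tfrac12\bigl(\CP(U)+\CP(U_0)\bigr),
\]
while $\CF(W)\ge\frac12(\CF(U)+\CF(U_0))$ by minimality. Subtracting, we find $\lambda(W)\ge\frac12(\lambda(U)+\lambda(U_0))$. Theorem~\ref{thm-rigid} now shows that $U=x+U_0$ for some $x\in\BR^2$. Such a translate lies in $\CU$ exactly when $-x\in U_0$, and it is then a minimizer. This proves \eqref{E:min}.

Finally, let $R$ be orthogonal with $\rho\circ R=\rho$. Then $R$ preserves both $\lambda$ and $\CP$, so $RU_0$ is a minimizer and hence a translate of $U_0$. Both sets have their barycenter at the origin, and so $RU_0=U_0$.
\end{proof}

\end{document}
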